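\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Positive Chern degree without holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the K\"ahler form on a suitable product of three curves of genus at least two can be deformed, through symplectic forms, to a form with $c_1\cdot[\omega]^2>0$. The symplectic analogue of the Miyaoka--Mori criterion for uniruledness holds in dimension four, and was recently disproved by Wu in dimensions ten and higher. It follows from our result that it fails in every dimension from six on. It fails there for simply connected manifolds as well.
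\end{abstract}

\keywords{Symplectic manifold, first Chern class, uniruledness, flux homomorphism, flat surface bundle}
\subjclass[2020]{53D35, 53D05, 53D45}

\maketitle

\section{Introduction}

Symplectic manifolds are closed and connected unless something else is said, and are oriented by the top power of the form. For a symplectic manifold $(X,\omega)$ of dimension $2n$ we write
\[
\vol(X,\omega)=\int_X\omega^n,\qquad \deg(X,\omega)=\int_X c_1(X,\omega)\cdot[\omega]^{n-1},
\]
and call the second number the \emph{Chern degree}. Two symplectic forms are \emph{deformation equivalent} if a path of symplectic forms joins them; the cohomology class may change along the path. A symplectic manifold is \emph{uniruled} if it has a non-zero genus $0$ Gromov--Witten invariant with a point constraint in a non-zero homology class. The conjugate of a Riemann surface $\Sigma$ is denoted by $\overline\Sigma$.

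Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a hyperelliptic Riemann surface of genus $g\geq2$, and let $\Sigma$ be a hyperelliptic Riemann surface whose genus $h$ is sufficiently large. Put $X=F\times\Sigma\times\overline\Sigma$, and let $j\colon X\to X$ be the product of the three hyperelliptic involutions. Then for every $\lambda\in\R$ there is a symplectic form $\omega$ on $X$ with
\[
\vol(X,\omega)=1,\qquad \deg(X,\omega)=\lambda .
\]
It is joined to a product K\"ahler form by a path of $j$--invariant symplectic forms.
\end{theorem}

\begin{remark}
All these forms have the same first Chern class, namely minus the ample canonical class of $X$. Thus every K\"ahler form on the complex manifold $X$ has negative Chern degree, and the change of sign comes entirely from the motion of $[\omega]$. The involution plays no role in this. It is carried along for the sake of the simply connected examples below.
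\end{remark}

Theorem \ref{thm:main} leads to examples in all higher dimensions.

\begin{theorem}\label{thm:all}
For each $n\geq3$ there are complex projective manifolds $X_n$ and $Y_n$ of general type and of complex dimension $n$, with $X_n$ aspherical and $Y_n$ simply connected, which have the following property. For every $\lambda\in\R$, each of them carries a symplectic form of volume $1$ and Chern degree $\lambda$ which is deformation equivalent to a K\"ahler form. None of these symplectic manifolds is uniruled, and $X_n$ contains no non-constant $J$--holomorphic sphere for any tame almost complex structure $J$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Each of the following assertions about symplectic manifolds of dimension $2n$ with positive Chern degree is true if and only if $2n\leq4$:
\begin{itemize}
\item[a)] every compatible almost complex structure has a non-constant holomorphic sphere;
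\item[b)] if the manifold is simply connected then it is uniruled.
\end{itemize}
\end{corollary}

\begin{remark}
A projective manifold of positive Chern degree is covered by rational curves, by a theorem of Miyaoka and Mori \cite{MM}, and the problem is whether this survives in symplectic geometry. Liu \cite{Liu} and Ohta--Ono \cite{OO} proved that it does in dimension four. Wu \cite{Wu} has recently constructed aspherical counterexamples in every dimension $2n\geq10$. As far as we know, dimensions six and eight had remained open, and no simply connected counterexample was known. We return to this circle of questions in Section \ref{sec:positivity}.
\end{remark}

\noindent\textbf{Origin of the method.}\quad We use the two devices by which Eliashberg \cite{El} fills a symplectic fibration over the circle whose holonomy has prescribed flux. The first is the addition to a symplectic form of an \emph{arbitrarily large} multiple of a Thom form of a Lagrangian submanifold \cite[Lemma 3.4]{El}, a variant of an argument of Kronheimer and Mrowka \cite{KrM}. The second is the cancellation of holonomy by a flat bundle \cite[Lemma 3.7]{El}, which goes back to Kotschick and Morita \cite{KoM}. In \cite{El} they are two alternative routes to one theorem. Here we apply them at the same time, in two directions of a product, and the positive Chern degree comes from their cross term.

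\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first step is to replace the Lagrangian disc of \cite[Lemma 3.4]{El} by a closed surface. The normal bundle is now curved, but the curvature has the favorable sign.

\begin{lemma}\label{lm:shear}
Let $L$ be a closed oriented Lagrangian surface of genus at least $2$ in a symplectic $4$--manifold $(B,b_0)$. Then there is a closed $2$--form $\eta$ on $B$, Poincar\'e dual to $L$, such that
\[
b_0\wedge\eta=0,\qquad \eta\wedge\eta\geq0
\]
at every point. In particular, $b_0+a\eta$ is symplectic for every $a\in\R$. If a symplectic involution of $B$ maps $L$ to itself by an orientation preserving isometry of a hyperbolic metric, then $\eta$ can be chosen invariant.
\end{lemma}

\begin{proof}
Fix a hyperbolic metric on $L$. By Weinstein's theorem, in its equivariant version when an involution is given, we may work in the disc bundle $\{r<\e\}\subset T^*L$, where $r$ is the length of a covector. The unit circle bundle carries the tautological $1$--forms $\theta_1,\theta_2$ and the connection form $\alpha$. Since the curvature is $-1$, they satisfy
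\[
d\theta_1=\alpha\wedge\theta_2,\qquad d\theta_2=-\alpha\wedge\theta_1,\qquad d\alpha=\theta_1\wedge\theta_2 .
\]
Off the zero section we have
\[
b_0=d(r\theta_1)=dr\wedge\theta_1+r\,\alpha\wedge\theta_2 .
\]
Choose a non-decreasing smooth function $\psi\colon[0,\e]\to[-1,0]$ which equals $-1$ near $0$ and vanishes near $\e$, and set
\[
\eta'=d(\psi(r)\alpha)=\psi'\,dr\wedge\alpha+\psi\,\theta_1\wedge\theta_2 .
\]
Near the zero section $\eta'$ is minus the pull-back of the area form of $L$. Hence it extends smoothly over $L$, and by zero to the rest of $B$. Each of the four terms of $b_0\wedge\eta'$ has a repeated factor, so $b_0\wedge\eta'=0$. Furthermore,
\[
b_0\wedge b_0=2r\,dr\wedge\theta_1\wedge\alpha\wedge\theta_2,\qquad
\eta'\wedge\eta'=-2\psi\psi'\,dr\wedge\theta_1\wedge\alpha\wedge\theta_2 ,
\]
and $\psi\psi'\leq0$. Thus $\eta'\wedge\eta'\geq0$. The integral of $\eta'$ over a cotangent fiber is $\pm2\pi$, so one of the forms $\pm\eta'/2\pi$ is Poincar\'e dual to $L$. We call it $\eta$. Then
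\[
(b_0+a\eta)^2=b_0^2+a^2\eta^2>0 .
\]
Finally, the cotangent lift of an orientation preserving isometry preserves $r$ and $\alpha$, and therefore $\eta$.
\end{proof}

Let $\iota_F$ and $\iota_\Sigma$ be the hyperelliptic involutions. Choose invariant area forms $\sigma_F$ on $F$ and $\sigma$ on $\Sigma$, both of total area $1$. We use the same letter for a form and for its pull-backs to products. A closed $2$--form $v$ on $F\times\Sigma$ is called \emph{flat} if
\begin{itemize}
\item[a)] it restricts to $\sigma_F$ on every fiber $F\times z$;
\item[b)] $v\wedge v=0$.
\end{itemize}
Its \emph{twist} is the number $\int_{F\times\Sigma}v\wedge\sigma_F$. The form $\sigma_F$ itself is flat and has twist $0$. Theorem \ref{thm:flat} below provides, for all sufficiently large $h$, a flat form of twist $1$ which is invariant under $\iota_F\times\iota_\Sigma$.

\begin{remark}\label{rm:flat}
Let $B\to\Sigma$ be any smooth map from a symplectic $4$--manifold $(B,b)$, and pull a flat form $v$ back to $F\times B$. Since $v^2=0$ and $b^3=0$, we get
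\[
(Av+b)^3=3A\,v\wedge b^2=3A\,\sigma_F\wedge b^2 .
\]
So $Av+b$ is symplectic for \emph{every} $A>0$. Thurston's construction \cite{Th}, which needs only condition a), would give this for small $A$.
\end{remark}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k=2g-2$ and $\ell=2h-2$. On $B=\Sigma\times\overline\Sigma$ consider the forms
\[
\sigma_1=\mathrm{pr}_1^*\sigma,\qquad \sigma_2=-\mathrm{pr}_2^*\sigma,\qquad b_0=\sigma_1+\sigma_2 .
\]
The form $b_0$ is K\"ahler, $\int_Bb_0^2=2$, and $c_1(B)=-\ell[b_0]$. The diagonal $L\subset B$ is Lagrangian, and $\iota_\Sigma\times\iota_\Sigma$ acts on it by an isometry of the hyperbolic metric of $\Sigma$. Orient $L$ as $\Sigma$, let $\eta$ be the invariant form given by Lemma \ref{lm:shear}, and put $b_a=b_0+a\eta$. We have $\int_L\sigma_1=1$ and $\int_Lb_0=0$. Also $L\cdot L=-\chi(L)=\ell$, because $L$ is Lagrangian. Therefore
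\begin{equation}\label{eq:B}
\int_B\sigma_1\wedge b_a=1+a,\qquad \int_Bb_0\wedge b_a=2,\qquad \int_Bb_a^2=2+a^2\ell .
\end{equation}

Let $v$ be an invariant flat form of twist $1$ on $F\times\Sigma$. Pull it back to $X=F\times B$ by means of $\mathrm{pr}_1$, and define
\[
\Omega_{A,a}=Av+b_a,\qquad A>0,\ a\in\R .
\]
These forms are $j$--invariant, and they are symplectic by Remark \ref{rm:flat}. To join one of them to a product form, first move $a$ to $0$ and then decrease $A$ to a small number $\delta$. Next consider $\delta v_\tau+b_0$, where $v_\tau=(1-\tau)v+\tau\sigma_F$ and $\tau\in[0,1]$. The cube of this form is $3\delta\,\sigma_F\wedge b_0^2+O(\delta^2)$. So for small $\delta$ we obtain a path of $j$--invariant symplectic forms ending at the K\"ahler form $\delta\sigma_F+b_0$. In particular,
\[
c_1(X,\Omega_{A,a})=-k[\sigma_F]-\ell[b_0].
\]

The twist of $v$ being $1$ means that $[\sigma_F][v]=[\sigma_F][\sigma_1]$. Using this, the identity $\Omega_{A,a}^2=2A\,v\wedge b_a+b_a^2$, and \eqref{eq:B}, we find
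\begin{align*}
\int_X\sigma_F\wedge\Omega_{A,a}^2&=2A\int_B\sigma_1\wedge b_a+\int_Bb_a^2=2A(1+a)+2+a^2\ell,\\
\int_Xb_0\wedge\Omega_{A,a}^2&=2A\int_Bb_0\wedge b_a=4A .
\end{align*}
Hence
\begin{equation}\label{eq:degree}
\begin{aligned}
\deg(X,\Omega_{A,a})&=-2A\bigl(k(1+a)+2\ell\bigr)-k(2+a^2\ell),\\
\vol(X,\Omega_{A,a})&=3A(2+a^2\ell).
\end{aligned}
\end{equation}
Now fix $a=-\ell-2$. Since $k\geq2$,
\begin{equation}\label{eq:choice}
-\bigl(k(1+a)+2\ell\bigr)=k(\ell+1)-2\ell\geq2 .
\end{equation}
Thus both quantities in \eqref{eq:degree} grow linearly with $A$, and the ratio $\deg/\vol^{2/3}$ tends to $+\infty$ as $A\to\infty$.

On the other hand, the product form $\delta\sigma_F+b_0$ has degree $-2k-4\delta\ell$ and volume $6\delta$, so the same ratio tends to $-\infty$ as $\delta\to0$. The ratio is continuous along paths of symplectic forms. Hence it takes the value $\lambda$ at some form which is joined to a product form through $j$--invariant symplectic forms. Rescaling does not change the ratio, so we can make the volume equal to $1$.
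\end{proof}

\section{Flat symplectic fibrations over a hyperelliptic surface}\label{sec:flat}

The kernel of a flat form is a foliation of $F\times\Sigma$ transverse to the fibers, with area preserving holonomy. We will obtain flat forms by prescribing this holonomy. The purpose of this section is to establish the next statement, and then to derive Theorem \ref{thm:all} and Corollary \ref{cor:sharp}.

\begin{theorem}\label{thm:flat}
Given $(F,\sigma_F)$ and $t\in\R$, there is $h_0$ with the following property. For every hyperelliptic surface $\Sigma$ of genus $h\geq h_0$, the product $F\times\Sigma$ carries a flat form of twist $t$ which is invariant under $\iota_F\times\iota_\Sigma$.
\end{theorem}

Without the invariance this is in substance due to Kotschick and Morita \cite{KoM}, who write a Hamiltonian holonomy as a product of commutators. We will use products of involutions instead.

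Let $G=\Symp_0(F,\sigma_F)$ be the identity component of the group of area preserving diffeomorphisms, and let $\Ham\subset G$ be the Hamiltonian subgroup. We need three known facts.
\begin{itemize}
\item[(1)] The group $G$ is simply connected. Indeed, by Moser's argument it is homotopy equivalent to $\mathrm{Diff}_0(F)$, which is contractible for $g\geq2$ by Earle and Eells \cite{EE}.
\item[(2)] There is a surjective homomorphism $\Flux\colon G\to H^1(F;\R)$ with kernel $\Ham$. The value of $\Flux(p)$ on a loop is the area swept by the loop under a symplectic isotopy from $\Id$ to $p$; see \cite[Chapter 10]{MS}. As $\iota_F$ acts on $H^1(F;\R)$ by $-1$, we have $\Flux(\iota_Fp\,\iota_F)=-\Flux(p)$.
\item[(3)] The group $\Ham$ is simple, by Banyaga \cite{Ba}.
\end{itemize}

\begin{lemma}\label{lm:involutions}
Every element of $\Ham$ is a product of an even number of involutions of the form $p\,\iota_Fp^{-1}$ with $p\in\Ham$.
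\end{lemma}

\begin{proof}
Such products lie in $\Ham$, because $\iota_F$ normalizes $\Ham$ and $\iota_F^2=\Id$. They form a subgroup, since the inverse of a product of involutions is the same product read backwards. This subgroup is visibly normal in $\Ham$. It contains $p\,\iota_Fp^{-1}\iota_F$, which is not the identity if $p\neq\Id$ is supported in a disc displaced by $\iota_F$. By (3) it is the whole group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\HH$ be the universal cover of $\Sigma$, and let $\Gamma$ be the group of all lifts of $\Id$ and $\iota_\Sigma$ to $\HH$. The quotient $\HH/\Gamma$ is a sphere with $N=2h+2$ branch points. Accordingly, $\Gamma$ has the standard presentation
\[
\Gamma=\langle s_1,\dots,s_N\mid s_1^2=\dots=s_N^2=s_1s_2\cdots s_N=1\rangle ,
\]
where $s_i$ is the half-turn about a point $z_i\in\HH$ lying over the $i$-th branch point. The subgroup $\pi_1(\Sigma)$ consists of the words of even length. It is the kernel of the homomorphism $\rho_0$ which sends every $s_i$ to $\iota_F$.

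\smallskip
\noindent\emph{The holonomy.} Take two classes $\xi,\xi'\in H^1(F;\R)$, to be specified at the end, and choose $p_1,p_2,p_3\in G$ with fluxes
\[
f_1=\xi,\qquad f_2=\xi+\xi',\qquad f_3=\xi' .
\]
Put $p_4=\Id$. Whenever $p_i\in G$ has been chosen, we write $f_i=\Flux(p_i)$ and $\iota_i=p_i\iota_Fp_i^{-1}$. By (2), the diffeomorphism $\iota_i\iota_F$ lies in $G$ and has flux $2f_i$, and $\iota_F\iota_m$ is the inverse of $\iota_m\iota_F$. Hence
\begin{equation}\label{eq:flux}
\iota_i\iota_m\in G,\qquad \Flux(\iota_i\iota_m)=2(f_i-f_m).
\end{equation}
So $\iota_1\iota_2\iota_3\iota_4$ has flux $2(f_1-f_2+f_3)=0$, and is Hamiltonian. By Lemma \ref{lm:involutions} its inverse equals $\iota_5\cdots\iota_{N_0}$ for some even $N_0\geq6$ and some $p_5,\dots,p_{N_0}\in\Ham$. Put $h_0=N_0/2-1$. If $h\geq h_0$, take $p_i=\Id$ for $N_0<i\leq N$. Then $\iota_1\cdots\iota_N=\Id$, so
\[
\rho(s_i)=\iota_i
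\]
defines an area preserving action $\rho$ of $\Gamma$ on $F$. Note that $f_i=0$ for all $i\geq4$.

\smallskip
\noindent\emph{The form.} The group $\Gamma$ acts on the space $G$ by
\[
\gamma\cdot p=\rho(\gamma)\,p\,\rho_0(\gamma)^{-1},
\]
and $s_i$ fixes the point $p_i$. We claim that there is a smooth equivariant map $u\colon\HH\to G$. Define $u$ to be the constant $p_i$ on a small round disc centered at $z_i$, and extend it equivariantly to the translates of these discs. On their complement $\Gamma$ acts freely, and the quotient is a compact surface with boundary. To extend $u$ is to extend a section of a bundle with fiber $G$ from the boundary of this surface to its interior. This is possible because $G$ is connected and simply connected, and the section can be taken smooth.

Define $\Phi\colon F\times\HH\to F$ by $\Phi(x,z)=u(z)(x)$. Equivariance of $u$ gives
\[
\Phi(\rho_0(\gamma)x,\gamma z)=\rho(\gamma)\Phi(x,z).
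\]
Therefore $\Phi^*\sigma_F$ is invariant under the maps $\rho_0(\gamma)\times\gamma$. It descends to a closed form $v$ on $F\times\Sigma$ which is invariant under $\iota_F\times\iota_\Sigma$. This form restricts to $\sigma_F$ on the fibers, since $u(z)\in G$. It satisfies $v\wedge v=0$, being locally a pull-back from a surface. Thus $v$ is flat.

\smallskip
\noindent\emph{The twist.} By the K\"unneth formula
\[
[v]=[\sigma_F]+\beta+t'[\sigma],\qquad \beta\in H^1(F;\R)\otimes H^1(\Sigma;\R),
\]
and $t'$ is the twist of $v$. From $v\wedge v=0$ we obtain
\begin{equation}\label{eq:twist}
2t'=-\int_{F\times\Sigma}\beta^2 .
\end{equation}
Let $c$ be a loop in $F$, let $\gamma\in\pi_1(\Sigma)$, and let $z_\tau$ be a path in $\HH$ from $z$ to $\gamma z$. The integral of $v$ over the torus $c\times\gamma$ is the area swept by the loop $u(z)(c)$ under the isotopy $u(z_\tau)u(z)^{-1}$. This isotopy leads from $\Id$ to $\rho(\gamma)$, and $u(z)(c)$ is homologous to $c$. So, up to an overall sign, $\beta$ is the homomorphism $H_1(\Sigma)\to H^1(F;\R)$ induced by $\Flux\circ\rho$. Consequently, for a symplectic basis $x_i,y_i$ of $H_1(\Sigma)$,
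\begin{equation}\label{eq:beta}
\int_{F\times\Sigma}\beta^2=-2\sum_{i=1}^h\int_F\Flux\rho(x_i)\cup\Flux\rho(y_i).
\end{equation}

Cut the sphere $\HH/\Gamma$ into two discs, one containing the first three branch points and the other containing the rest, compatibly with the generators $s_i$. The preimage of the first disc in $\Sigma$ is a torus with one hole, whose homology has the basis $s_1s_2$, $s_2s_3$. By \eqref{eq:flux} the corresponding fluxes are $-2\xi'$ and $2\xi$. The homology of the complementary subsurface is generated by the elements $s_is_m$ with $i,m\geq4$, and there the flux vanishes. Choosing the symplectic basis adapted to this splitting, we get from \eqref{eq:twist} and \eqref{eq:beta}
\[
t'=\pm4\int_F\xi\cup\xi' .
\]
The sign is fixed by the orientation conventions for $s_1,s_2,s_3$ and does not depend on $h$. The cup product on $H^1(F;\R)$ is non-degenerate, so $\xi$ and $\xi'$ can be chosen at the outset to give $t'=t$.
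\end{proof}

Before turning to Theorem \ref{thm:all} we describe how the fixed points of an involution are resolved.

\begin{remark}\label{rm:resolution}
Let $j$ be a holomorphic involution with isolated fixed points on a projective manifold $Z$ of complex dimension $n\geq3$. Let $\pi\colon\widehat Z\to Z$ be the blow-up of the fixed points, and $E$ the exceptional divisor. The quotient $Y=\widehat Z/j$ is a projective manifold, and $q\colon\widehat Z\to Y$ is a double cover ramified along $E$. Hence
\begin{equation}\label{eq:canonical}
q^*K_Y=\pi^*K_Z+(n-2)E .
\end{equation}
Topologically, $Y$ is obtained from $Z/j$ by replacing cones over $\R P^{2n-1}$ with disc bundles of degree $-2$ over $\C P^{n-1}$. Both pieces are simply connected, so $\pi_1(Y)=\pi_1(Z/j)$.

Now let $\omega_\tau$, $\tau\in[0,1]$, be a path of $j$--invariant symplectic forms. Assume that $\omega_0$ is K\"ahler, and is the standard form in holomorphic charts around the fixed points in which $j=-\Id$. The equivariant Darboux theorem with parameters extends these charts to a family of equivariant Darboux balls for $\omega_\tau$, of a radius independent of $\tau$. In each quotient ball we make the symplectic cut \cite{Le} along a small sphere of capacity $\e$. This gives a smooth family of closed symplectic manifolds over $[0,1]$, starting at $Y$ with a K\"ahler form. Trivializing the family, we obtain a path of symplectic forms $\omega_{\tau,\e}$ on $Y$ with
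\[
q^*[\omega_{\tau,\e}]=\pi^*[\omega_\tau]-\e E .
\]
Together with \eqref{eq:canonical} this shows that, as $\e\to0$,
\begin{equation}\label{eq:limit}
\vol(Y,\omega_{1,\e})\to\tfrac12\vol(Z,\omega_1),\qquad
\deg(Y,\omega_{1,\e})\to\tfrac12\deg(Z,\omega_1).
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $X$ be as in Theorem \ref{thm:main}, and put $W=F^{n-3}$ and $X_n=X\times W$. This product of curves is aspherical and has ample canonical class. Let $\kappa$ be the sum of the forms $\sigma_F$ on the factors of $W$. If $\omega$ is a form on $X$ of volume $1$ and degree $\lambda$, then
\begin{align*}
\vol(X_n,\omega+\kappa)&=\tbinom n3\vol(W,\kappa),\\
\deg(X_n,\omega+\kappa)&=\tbinom{n-1}2\,\lambda\,\vol(W,\kappa)+\tbinom{n-1}3\deg(W,\kappa),
\end{align*}
where for $n=3$ the volume of $W$ is $1$ and the last term is absent. So the ratio $\deg/\vol^{(n-1)/n}$ is unbounded in both directions on forms deformation equivalent to a K\"ahler form. As before, continuity and rescaling give volume $1$ and any prescribed degree.

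Extend $j$ to $X_n$ by the hyperelliptic involutions of the new factors. Its fixed points are isolated. Let $Y_n$ be the resolution of $X_n/j$ described in Remark \ref{rm:resolution}. It is of general type by \eqref{eq:canonical}. Each form $\omega+\kappa$ is joined to a product K\"ahler form through $j$--invariant symplectic forms. A linear homotopy of the area forms on the factors makes this product form standard near the fixed points, so Remark \ref{rm:resolution} applies. By \eqref{eq:limit} the ratio $\deg/\vol^{(n-1)/n}$ is unbounded in both directions on $Y_n$ too. Since the K\"ahler forms on $Y_n$ form a convex set, all the forms so obtained are deformation equivalent, and again every degree occurs with volume $1$.

Let us check that $Y_n$ is simply connected. We have $X_n/j=\HH^n/\Lambda$, where $\Lambda$ is the group of lifts of $\Id$ and $j$. By Armstrong's theorem \cite{Ar}, the fundamental group of this quotient is $\Lambda$ divided by the subgroup generated by the elements which have a fixed point. Every $n$--tuple of standard half-turns, one for each factor, lies in $\Lambda$ and has a fixed point. The product of two such tuples which differ only in one place has the form $(1,\dots,s_is_m,\dots,1)$. These products generate $\pi_1(X_n)$, which has index two in $\Lambda$. So the tuples generate $\Lambda$, and $\pi_1(Y_n)=\pi_1(X_n/j)=1$.

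A very general point of a projective manifold of general type lies on no rational curve. Hence all genus $0$ invariants with a point constraint vanish in non-zero classes for the K\"ahler forms on $X_n$ and $Y_n$. By deformation invariance they vanish for our forms as well. Finally, a sphere in $X_n$ is null-homotopic and so has zero symplectic area. If it is holomorphic for a tame $J$, it is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
For $2n\geq6$ the manifolds $X_n$ and $Y_n$, with $\lambda>0$, contradict a) and b) respectively. A surface of positive Chern degree is a sphere. A symplectic $4$--manifold of positive Chern degree is rational or ruled, possibly blown up \cite{Liu,OO}. Such a manifold is uniruled \cite{Mc}, and by Gromov compactness it has a non-constant holomorphic sphere for every compatible $J$.
\end{proof}

\section{Several kinds of positivity of the first Chern class}\label{sec:positivity}

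To put the examples in perspective, we compare three ways in which the first Chern class of $(X^{2n},\omega)$ can be positive.
\begin{description}
\item[(Degree)] $c_1\cdot[\omega]^{n-1}>0$.
\item[(Numerical)] $c_1^i\cdot[\omega]^{n-i}>0$ for all $i=1,\dots,n$.
\item[(Monotone)] $c_1$ is a positive multiple of $[\omega]$ in $H^2(X;\R)$.
\end{description}
Evidently
\[
\text{(Monotone)}\Rightarrow\text{(Numerical)}\Rightarrow\text{(Degree)} .
\]
Their relation to uniruledness is as follows.

\medskip\noindent{\sl Uniruledness does not imply} (Degree). The product of a large sphere and a small surface of genus two has negative Chern degree.

\medskip\noindent{\sl In dimension four} (Degree) {\sl implies uniruledness} \cite{Liu,OO}. Lemma \ref{lm:shear} is consistent with this. For $|a|>1$ the form $b_a$ gives negative area to one factor of $\Sigma\times\overline\Sigma$, but the other factor gains what this one loses, and by \eqref{eq:B} the Chern degree stays equal to $-2\ell$. The flat form weighs the two factors differently, and this is what is gained in dimension six.

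\medskip\noindent{\sl From dimension six on,} (Degree) {\sl does not imply uniruledness.} This is Theorem \ref{thm:all}, and for $2n\geq10$ it is due to Wu \cite{Wu}. Wu's manifolds are torus bundles over a Riemann surface, and their first Chern class is the pull-back of the canonical class of the base. Ours have the Chern classes of varieties of general type. In particular, they show that a Kodaira dimension defined by the signs of the numbers $c_1^i\cdot[\omega]^{n-i}$, as considered by Li and Ruan \cite{LR}, is not invariant under deformation in dimension six, even for aspherical manifolds.

\medskip\noindent{\sl We do not decide whether} (Monotone) {\sl implies uniruledness.} The forms $\Omega_{A,a}$ are never monotone, since the fibers $F$ are symplectic and $c_1$ is negative on them. The non-K\"ahler monotone manifolds of Reznikov \cite{Re} and Fine--Panov \cite{FP}, which begin in dimension twelve, are twistor spaces and have holomorphic spheres in their fibers.

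\medskip
The intermediate condition is within reach of our construction.

\begin{proposition}\label{prop:numerical}
There is a projective threefold of general type with a symplectic form which satisfies {\rm(Numerical)} and is deformation equivalent to a K\"ahler form. In particular, {\rm(Numerical)} does not imply uniruledness in dimension six.
\end{proposition}

\begin{proof}
Keep the notation of Section \ref{sec:proof}, with $a=-\ell-2$. Let $B'$ be the blow-up of $B$ at $M=2\ell^2+1$ points, with exceptional classes $E_i$, and put $c=c_1(B')$. Since $c_1(B)^2=2\ell^2$, we have $c^2=-1$. Perform a small symplectic blow-up along the path from $b_0$ to $b_a$. This gives a symplectic form $b'$ on $B'$ in the class $[b_a]-\e\sum E_i$ which is deformation equivalent to a K\"ahler form. We may assume that $M\e<1$. By \eqref{eq:B},
\[
c\cdot[\sigma_1]=-\ell,\qquad c\cdot[b']=-2\ell-M\e,\qquad [\sigma_1]\cdot[b']=1+a .
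\]
The threefold $F\times B'$ is of general type. Pull $v$ back to it using the map $B'\to B\to\Sigma$. By Remark \ref{rm:flat} the form $\Omega=Av+b'$ is symplectic for all $A>0$, and it deforms to a K\"ahler form as in the proof of Theorem \ref{thm:main}. Its first Chern class is $c_1=-k[\sigma_F]+c$. Therefore
\begin{align*}
c_1^3&=-3k\,c^2=3k,\\
c_1^2\cdot[\Omega]&=A(2k\ell-1)-2k\,c\cdot[b'],\\
c_1\cdot[\Omega]^2&=2A\bigl(k(\ell+1)-2\ell-M\e\bigr)-k\,[b']^2 .
\end{align*}
In view of \eqref{eq:choice}, all three numbers are positive for large $A$. The manifold is not uniruled, for the same reason as in the proof of Theorem \ref{thm:all}.
\end{proof}

\begin{remark}
The two halves of the construction have further precedents. Gompf \cite{Go} perturbs a symplectic form by a small amount in order to make a homologically essential Lagrangian surface symplectic. Adding a large multiple of the Thom form of a \emph{symplectic} surface is the inflation of Lalonde and McDuff \cite{LM}. Lemma \ref{lm:shear} may be viewed as inflation along a Lagrangian surface, which can be done with either sign. The twist of a flat form is, up to a constant factor, the characteristic number of foliated surface bundles obtained by multiplying the transverse symplectic class by the vertical Euler class. Its non-triviality and its expression through flux were found by Kotschick and Morita \cite{KoM}.
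\end{remark}

\end{document}
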